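\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\NL}{{\rm NL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Strongly Regular Cayley Graphs]
{Constructions of Strongly Regular Cayley Graphs with Consecutive Negative Latin Square Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n=2^m$. We construct a strongly regular Cayley graph on $\F_2^{2m}$ with the negative Latin square parameters $(n^2,\, r(n+1),\, r^2+3r-n,\, r^2+r)$ for every integer $r$ within $\sqrt{n}/4$ of $(n-1)/2$. The graphs are obtained by switching a bent function along disjoint cones over the Clebsch graph. In particular, each integer $c$ yields an infinite family with $r=n/2+c$, and in every even dimension we obtain exponentially many parameter sets of binary projective two-weight codes.
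\end{abstract}

\maketitle

\section{Introduction}

Our references for strongly regular graphs are \cite{BH, BVM}. Graphs are finite and undirected, without loops or multiple edges.

A $k$-regular graph on $v$ vertices, with $0<k<v-1$, is a {\it strongly regular graph} srg$(v,k,\lambda,\mu)$ if the number of common neighbors of two distinct vertices is $\lambda$ when they are adjacent and $\mu$ when they are not. The {\it restricted eigenvalues} of a regular graph are the eigenvalues of its adjacency matrix on the orthogonal complement of the all-one vector. We will use the following standard fact \cite[Section~9.1]{BH}.

\begin{theorem}\label{spectral}
A $k$-regular graph on $v$ vertices, $0<k<v-1$, is strongly regular if and only if it has exactly two distinct restricted eigenvalues $r$ and $s$. In that case $\mu=k+rs$ and $\lambda=\mu+r+s$.
\end{theorem}

Let $V$ be a finite abelian group, and let $D=-D$ be a subset of $V\setminus\{0\}$. The {\it Cayley graph} $\Cay(V,D)$ has vertex set $V$, with $x$ adjacent to $y$ when $x-y\in D$. If it is an srg, then $D$ is called a {\it partial difference set}. Partial difference sets in vector spaces over finite fields are closely tied to projective two-weight codes and to two-intersection sets; see \cite{CK, Ma}.

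The basic problem about strongly regular Cayley graphs is to decide which parameters occur. One approach takes $D$ to be a union of cyclotomic classes of a finite field. In this way the sporadic examples of Schmidt and White \cite{SW} were extended to infinite families by Feng and Xiang \cite{FX}, Ge, Xiang and Yuan \cite{GXY}, Momihara \cite{Mo}, Wu \cite{Wu} and others. Each of these families rests on an exceptional evaluation of Gauss sums.

There are also two series of parameters with many feasible members for every square order $v=n^2$. These are the {\it Latin square type} parameters
$$(n^2,\; r(n-1),\; r^2-3r+n,\; r^2-r)$$
and the {\it negative Latin square type} parameters
$$\NL_r(n)=(n^2,\; r(n+1),\; r^2+3r-n,\; r^2+r),$$
which were introduced by Mesner \cite{Me}. Let $n$ be a prime power. For the first series the existence problem is easy: the nonzero vectors in any $r$ members of a spread form a partial difference set, so $r$ can be raised one unit at a time. For the second series the problem is wide open. The condition $\lambda\geq 0$ forces $r^2+3r\geq n$, so there is no small example whose copies could be added one at a time.

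The known constructions give scattered values of $r$. For $n=q^2$, unions of semi-primitive cyclotomic classes \cite{BMW} give the multiples of $q-1$. Elliptic quadrics over $\F_q$ give $r=n/q-1$ \cite{CK}, and further values are obtained from quadratic forms and cyclotomy in \cite{Br, BWX, MX}. These methods depend on subfields. If $n=2^m$ with $m$ a large prime, the only published values known to us are $r=in/4-1$ and $r=in/4$ for $i=1,2,3$; see the account by Jedwab and Li \cite{JL}. For small $n$, computer searches \cite{Dis, Ko} have produced runs of consecutive values of $r$, but we know of no earlier construction of arbitrarily long runs.

The main result of this paper supplies runs of length about $\sqrt{n}/2$ for all powers of $2$.

\begin{theorem}\label{main}
Let $m\geq 5$ and $n=2^m$. For every integer $r$ satisfying
\begin{equation}\label{range}
\left|r-\frac{n-1}{2}\right|\leq \frac{\sqrt{n}}{4},
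\end{equation}
there is a strongly regular Cayley graph on $\F_2^{2m}$ with parameters $\NL_r(n)$. If $4\mid m$, then $\sqrt{n}/4$ may be replaced by $\sqrt{n}/2$.
\end{theorem}

The idea is to replace the members of a spread by signed sets. We remove from $D$ a subgroup of order $n/4$ and insert five of its cosets, arranged like the neighbors of a vertex of the Clebsch graph. This raises $r$ by exactly one. In Section~2 we show that several such switches can be applied to the zero set of a bent function, provided that they meet only in $0$. The difficulty is to achieve this disjointness, since each switch spans a subgroup of order $4n$, and any two subgroups of that order share at least $16$ elements. Section~3 gives an explicit bent function with at least $\sqrt{n}/4-1$ disjoint switches. The resulting families are described in Section~4.

Some ingredients have well-known ancestors. Dillon \cite{Di} built bent functions from partial spreads, and Carlet modified bent functions along a subgroup of order $n$ \cite{Ca1} and studied signed sums of such subgroups \cite{Ca2}. Our bent function is of Maiorana--McFarland type \cite{Di}, and our subgroups are modelled on Kerdock sets and orthogonal spreads \cite{Ka}. Apart from Theorem~\ref{spectral}, the proofs are self-contained.

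\section{Character sums and switching}

Throughout this section, $n=2^m\geq 4$ and $V$ is an elementary abelian group of order $n^2$. The characters of $V$ take the values $\pm1$. We write $\chi_0$ for the trivial character, and $\chi(S)=\sum_{x\in S}\chi(x)$ for $S\subseteq V$. The restricted eigenvalues of $\Cay(V,D)$ are the sums $\chi(D)$ with $\chi\neq\chi_0$.

The first lemma reduces strong regularity to a congruence. Parseval's identity is used in the same way in \cite{SW, Wu}.

\begin{lemma}\label{criterion}
Let $1\leq r\leq n-2$, and let $D\subseteq V\setminus\{0\}$ have size $r(n+1)$. If $\chi(D)\equiv r\pmod n$ for all $\chi\neq\chi_0$, then $\Cay(V,D)$ is an srg with parameters $\NL_r(n)$, and its complement is an srg with parameters $\NL_{n-1-r}(n)$.
\end{lemma}

\begin{proof}
Put $k=r(n+1)$, and write $\chi(D)=r-nt_\chi$ with $t_\chi\in\Z$. All sums below run over the $n^2-1$ nontrivial characters. By orthogonality,
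$$\sum\chi(D)=-k,\qquad \sum\chi(D)^2=n^2k-k^2.$$
The first identity gives $n\sum t_\chi=r(n^2-1)+k=nk$, so $\sum t_\chi=k$. The second then becomes
$$r^2(n^2-1)-2rnk+n^2\sum t_\chi^2=n^2k-k^2.$$
Since $r^2(n^2-1)-2rnk=-k^2$, we get $\sum t_\chi^2=k$. Thus $\sum t_\chi(t_\chi-1)=0$, and every $t_\chi$ is $0$ or $1$. Both values occur because $0<k<n^2-1$. The restricted eigenvalues are therefore $r$ and $r-n$. The complement has valency $r'(n+1)$ and restricted eigenvalues $r'$ and $r'-n$, where $r'=n-1-r$. Now apply Theorem~\ref{spectral}.
\end{proof}

The Clebsch graph, which has parameters $\NL_1(4)$, is the Cayley graph on $\F_2^4$ whose connection set consists of four basis vectors and their sum. This explains the following name.

\begin{defn}
A {\it Clebsch cone} in $V$ is a pair $(K,C)$, where $K$ is a subgroup of order $n/4$ and
$$C=\bigcup_{i=1}^{5}(K+s_i)$$
is a union of five distinct cosets of $K$, all different from $K$, with $s_1+\cdots+s_5\in K$.
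\end{defn}

\begin{lemma}\label{cone}
If $(K,C)$ is a Clebsch cone, then $|C|-|K|=n$, and $\chi(C)-\chi(K)\equiv 0\pmod n$ for every character $\chi$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we have
$$\chi(C)-\chi(K)=\chi(K)\Bigl(\sum_{i=1}^5\chi(s_i)-1\Bigr).$$
This vanishes unless $\chi$ is trivial on $K$. If $\chi$ is trivial on $K$, then $\chi(K)=n/4$ and $\prod_i\chi(s_i)=1$. An even number of the $\chi(s_i)$ then equal $-1$, so the second factor is $4$, $0$ or $-4$.
\end{proof}

For a function $f:V\to\F_2$, put $\widehat f(\chi)=\sum_{x\in V}(-1)^{f(x)}\chi(x)$. The function $f$ is {\it bent} if $\widehat f(\chi)=\pm n$ for every $\chi$.

\begin{theorem}\label{switching}
Let $f$ be a bent function on $V$ with $f(0)=0$ and $\widehat f(\chi_0)=-n$. Let $0\leq j\leq n/2-1$, and let $(K_1,C_1),\ldots,(K_j,C_j)$ be Clebsch cones such that
\begin{enumerate}
\item $f=0$ on each $K_i$, and $f=1$ on each $C_i$;
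\item $(K_i\cup C_i)\cap(K_{i'}\cup C_{i'})=\{0\}$ whenever $i\neq i'$.
\end{enumerate}
Put $Z=f^{-1}(0)$ and
\begin{equation}\label{defD}
D=\Bigl(Z\setminus\bigl(\{0\}\cup K_1\cup\cdots\cup K_j\bigr)\Bigr)\cup C_1\cup\cdots\cup C_j.
\end{equation}
Then $\Cay(V,D)$ is an srg with parameters $\NL_r(n)$, where $r=n/2-1+j$.
\end{theorem}

\begin{proof}
The sets $K_i\setminus\{0\}$ are disjoint subsets of $Z\setminus\{0\}$, and the sets $C_i$ are disjoint subsets of $V\setminus Z$. Hence, for every character $\chi$,
\begin{equation}\label{chiD}
\chi(D)=\chi(Z)-1+j+\sum_{i=1}^j\bigl(\chi(C_i)-\chi(K_i)\bigr).
\end{equation}
The indicator function of $Z$ is $(1+(-1)^f)/2$. So $|Z|=(n^2-n)/2$, and $\chi(Z)=\pm n/2$ for $\chi\neq\chi_0$. By (\ref{chiD}) and Lemma~\ref{cone},
$$|D|=\frac{n^2-n}{2}-1+j+jn=r(n+1),$$
and $\chi(D)\equiv n/2-1+j=r\pmod n$ for $\chi\neq\chi_0$. The result follows from Lemma~\ref{criterion}.
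\end{proof}

\section{Disjoint cones and strongly regular Cayley graphs}

Fix an odd integer $d\geq1$ and an integer $e\geq2$. Put
$$m=d+e+2,\qquad n=2^m,\qquad F=\F_{2^e},\qquad E=\F_{2^d}.$$
We write $\Tr$ for the trace to $\F_2$ from whichever of $F$ and $E$ contains the argument. Let $E_0$ be the kernel of the trace on $E$. As $d$ is odd, the element $1\in E$ has trace $1$. We work in the group
$$V=F\times F\times E\times E\times\F_2^2\times\F_2^2,$$
which has order $n^2$, and denote its elements by $x=(x_1,x_2,x_3,x_4,a,z)$. Vectors $a=(a_1,a_2)\in\F_2^2$ are often written as strings such as $01$, and $a\cdot b=a_1b_1+a_2b_2$.

We first construct the bent function. Since $e\geq2$ and the trace form is nondegenerate, there are $\beta_1,\beta_2,\gamma_1,\gamma_2\in F$ with $\Tr(\beta_i\gamma_j)=\delta_{ij}$. For $a\in\F_2^2$ and $u\in F$, set
$$\beta(a)=a_1\beta_1+a_2\beta_2,\qquad \gamma(a)=a_1\gamma_1+a_2\gamma_2,$$
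$$T(u)=\bigl(\Tr(\gamma_1u),\Tr(\gamma_2u)\bigr)\in\F_2^2.$$
Then
\begin{equation}\label{dual}
T(\beta(a))=a,\qquad b\cdot T(u)=\Tr(\gamma(b)u).
\end{equation}
Define a permutation $\pi$ of $\F_2^2$ by
$$\pi(00)=10,\qquad \pi(10)=01,\qquad \pi(11)=11,\qquad \pi(01)=00.$$
Note that $a\cdot\pi(a)=0$ for all $a$.

\begin{lemma}\label{roots}
For each $a\in\F_2^2$ there is a nonzero $\omega_a\in F$ with
\begin{equation}\label{omega}
\beta(a)\,\omega_a^2+\omega_a=\gamma(\pi(a)).
\end{equation}
\end{lemma}

\begin{proof}
For $a=00$ take $\omega_a=\gamma_1$. For $a\neq00$ we have $\beta(a)\neq0$, and the substitution $y=\beta(a)\omega_a$ turns (\ref{omega}) into $y^2+y=\beta(a)\gamma(\pi(a))$. By (\ref{dual}), the right side has trace $a\cdot\pi(a)=0$. So this equation has two roots in $F$, and at least one of them is nonzero.
\end{proof}

Fix such elements $\omega_a$, and define $f:V\to\F_2$ by
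\begin{equation}\label{deff}
f(x)=\Tr(\omega_a^2x_1x_2)+\Tr(x_3x_4)+\pi(a)\cdot z+a_2.
\end{equation}

\begin{lemma}\label{bent}
The function $f$ is bent, $f(0)=0$, and $\widehat f(\chi_0)=-n$.
\end{lemma}

\begin{proof}
Clearly $f(0)=0$. Write a character of $V$ as
$$\chi(x)=(-1)^{\Tr(y_1x_1+y_2x_2)+\Tr(y_3x_3+y_4x_4)+a'\cdot a+z'\cdot z}.$$
For fixed $(x_1,x_3,a)$, the sum of $(-1)^{f(x)}\chi(x)$ over $(x_2,x_4,z)$ vanishes unless
$$\pi(a)=z',\qquad \omega_a^2x_1=y_2,\qquad x_3=y_4.$$
Exactly one triple $(x_1,x_3,a)$ satisfies these equations, and it contributes $\pm2^{e}\cdot2^{d}\cdot4=\pm n$. For $\chi=\chi_0$ this triple is $(0,0,01)$, and the sign is $(-1)^{a_2}=-1$.
\end{proof}

Next we construct subgroups of $V$ on which $f$ has a simple form. Elements $\ell=(a,b,c)$ of $L=\F_2^2\times\F_2^2\times\F_2^2$ will be called {\it labels}. For $\theta\in F^*$ and $\eta\in E^*$, define an $\F_2$-linear map $\varphi_{\theta,\eta}:F\times E_0\times L\to V$ by
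\begin{equation}\label{defphi}
\varphi_{\theta,\eta}(u,w,\ell)=\Bigl(\frac{u}{\theta},\ \theta\bigl(u+\beta(a)\bigr),\ \frac{w+c_1}{\eta},\ \eta(w+c_2),\ a,\ b+T(u)\Bigr).
\end{equation}
This map is injective. Indeed, the image determines $u$, $a$, $b$, $w+c_1$ and $w+c_2$, and $c_i=\Tr(w+c_i)$.

\begin{lemma}\label{restrict}
For $\ell=(a,b,c)$, put $g(\ell)=\pi(a)\cdot b+a_2+c_1c_2$. Then
$$f\bigl(\varphi_{\theta,\eta}(u,w,\ell)\bigr)=g(\ell)$$
for all $\theta\in F^*$, $\eta\in E^*$, $u\in F$ and $w\in E_0$.
\end{lemma}

\begin{proof}
Let $x=\varphi_{\theta,\eta}(u,w,\ell)$, so that $x_1x_2=u^2+\beta(a)u$. Using $\Tr(y^2)=\Tr(y)$, (\ref{omega}) and (\ref{dual}), we obtain
$$\Tr(\omega_a^2x_1x_2)=\Tr\bigl((\omega_a+\beta(a)\omega_a^2)u\bigr)=\Tr\bigl(\gamma(\pi(a))u\bigr)=\pi(a)\cdot T(u).$$
Since $\Tr(w)=0$ and $d$ is odd,
$$\Tr(x_3x_4)=\Tr\bigl(w^2+(c_1+c_2)w+c_1c_2\bigr)=c_1c_2.$$
Substituting these values and $z=b+T(u)$ into (\ref{deff}) proves the lemma.
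\end{proof}

The next lemma describes how the images of two of these maps can meet. The point is that its conclusions do not depend on the values of $\theta,\theta',\eta,\eta'$.

\begin{lemma}\label{meet}
Suppose that $\varphi_{\theta,\eta}(u,w,\ell)=\varphi_{\theta',\eta'}(u',w',\ell')$, where $\ell=(a,b,c)$ and $\ell'=(a',b',c')$. Then $a'=a$, and the following hold.
\begin{enumerate}
\item If $\theta\neq\theta'$, then $b'=b+a$. If in addition $a=00$, then $u=0$.
\item If $\eta\neq\eta'$ and $c=c'$, then $c=00$ and $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the common image. Its fifth coordinate gives $a'=a$.

(1) We have $u=\theta x_1$ and $u'=\theta'x_1$, so
$$x_2=\theta^2x_1+\theta\beta(a)=\theta'^{\,2}x_1+\theta'\beta(a).$$
Dividing the sum of these two expressions by $\theta+\theta'$, we get
$$u+u'=(\theta+\theta')x_1=\beta(a).$$
The last coordinate of $x$ now gives $b+b'=T(u+u')=a$. If $a=00$, then $x_1=0$, and so $u=0$.

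(2) We have $w+c_1=\eta x_3$ and $w'+c_1=\eta'x_3$, so
$$x_4=\eta^2x_3+\eta(c_1+c_2)=\eta'^{\,2}x_3+\eta'(c_1+c_2).$$
As before, it follows that
$$w+w'=(\eta+\eta')x_3=c_1+c_2.$$
Taking traces gives $c_1+c_2=0$. Hence $x_3=0$, that is, $w=c_1$. Taking traces again gives $c_1=0$. Therefore $c=00$ and $w=0$.
\end{proof}

It remains to choose the labels. Let $\kappa,\sigma_1,\ldots,\sigma_5\in L$ be as in Table~I, which lists the twelve labels $0$, $\kappa$, $\sigma_i$, $\sigma_i+\kappa$, grouped by their first component.

\begin{center}
\medskip
\begin{tabular}{c|ccc|ccc|c}
\hline
$\ell$ & $a$ & $b$ & $c$ & $\pi(a)\cdot b$ & $a_2$ & $c_1c_2$ & $g(\ell)$\\
\hline
$0$               & 00 & 00 & 00 & 0 & 0 & 0 & 0\\
$\sigma_3+\kappa$ & 00 & 00 & 11 & 0 & 0 & 1 & 1\\
$\sigma_4$        & 00 & 10 & 10 & 1 & 0 & 0 & 1\\
$\sigma_5$        & 00 & 11 & 10 & 1 & 0 & 0 & 1\\
\hline
$\sigma_1$        & 10 & 11 & 00 & 1 & 0 & 0 & 1\\
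$\sigma_2+\kappa$ & 10 & 10 & 11 & 0 & 0 & 1 & 1\\
\hline
$\sigma_2$        & 11 & 11 & 00 & 0 & 1 & 0 & 1\\
$\sigma_1+\kappa$ & 11 & 10 & 11 & 1 & 1 & 1 & 1\\
\hline
$\kappa$          & 01 & 01 & 11 & 0 & 1 & 1 & 0\\
$\sigma_3$        & 01 & 01 & 00 & 0 & 1 & 0 & 1\\
$\sigma_4+\kappa$ & 01 & 11 & 01 & 0 & 1 & 0 & 1\\
$\sigma_5+\kappa$ & 01 & 10 & 01 & 0 & 1 & 0 & 1\\
\hline
\multicolumn{8}{c}{\rule{0pt}{3ex}{\bf Table I}}
\end{tabular}
\medskip
\end{center}

The twelve labels are distinct, and $\sigma_1+\cdots+\sigma_5=0$. For $\theta\in F^*$ and $\eta\in E^*$, define
\begin{align*}
K_{\theta,\eta}&=\varphi_{\theta,\eta}\bigl(F\times E_0\times\{0,\kappa\}\bigr),\\
C_{\theta,\eta}&=\bigcup_{i=1}^5\varphi_{\theta,\eta}\bigl(F\times E_0\times\{\sigma_i,\sigma_i+\kappa\}\bigr).
\end{align*}

\begin{theorem}\label{disjoint}
Each pair $(K_{\theta,\eta},C_{\theta,\eta})$ is a Clebsch cone, with $f=0$ on $K_{\theta,\eta}$ and $f=1$ on $C_{\theta,\eta}$. If $\theta\neq\theta'$ and $\eta\neq\eta'$, then
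$$(K_{\theta,\eta}\cup C_{\theta,\eta})\cap(K_{\theta',\eta'}\cup C_{\theta',\eta'})=\{0\}.$$
\end{theorem}

\begin{proof}
The map $\varphi_{\theta,\eta}$ is linear and injective. Hence $K_{\theta,\eta}$ is a subgroup of order $2^e\cdot2^{d-1}\cdot2=n/4$, and $C_{\theta,\eta}$ is the union of five further cosets of it. Their representatives $\varphi_{\theta,\eta}(0,0,\sigma_i)$ add up to $0$, so we have a Clebsch cone. The values of $f$ are given by Lemma~\ref{restrict} and the last column of Table~I.

Now let $\theta\neq\theta'$ and $\eta\neq\eta'$, and suppose that
$$x=\varphi_{\theta,\eta}(u,w,\ell)=\varphi_{\theta',\eta'}(u',w',\ell'),$$
where $\ell=(a,b,c)$ and $\ell'$ both appear in Table~I. By Lemmas~\ref{restrict} and~\ref{meet}(1), we have $g(\ell)=g(\ell')$ and $\ell'=(a,\,b+a,\,c')$ for some $c'$. There are three cases.

\noindent{\bf Case 1.} $a=10$ or $a=11$. The only values of $b$ in these two groups of the table are $11$ and $10$. The sum of two such values is $00$ or $01$, and is never equal to $a$. So this case does not occur.

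\noindent{\bf Case 2.} $a=01$. The values of $b$ in this group are $01$, $11$ and $10$, and only the last two differ by $a$. Thus $\{\ell,\ell'\}=\{\sigma_4+\kappa,\sigma_5+\kappa\}$ and $c=c'=01$. This contradicts Lemma~\ref{meet}(2).

\noindent{\bf Case 3.} $a=00$. Here $\ell$ and $\ell'$ have the same second component. Within this group a label is determined by $b$ and $g(\ell)$, so $\ell=\ell'$. Lemma~\ref{meet} now gives $u=0$, $w=0$ and $c=00$. The only label in the table with $a=c=00$ is $0$. Hence $x=0$.
\end{proof}

We can now prove a more precise form of Theorem~\ref{main}.

\begin{theorem}\label{precise}
Let $d\geq1$ be odd, let $e\geq2$, and put $m=d+e+2$, $n=2^m$ and $t=\min\{d,e\}$. For every integer $r$ with
$$\frac n2-2^t\leq r\leq\frac n2+2^t-1,$$
there is a strongly regular Cayley graph on $\F_2^{2m}$ with parameters $\NL_r(n)$.
\end{theorem}

\begin{proof}
Let $0\leq j\leq2^t-1$. Choose distinct $\theta_1,\ldots,\theta_j\in F^*$ and distinct $\eta_1,\ldots,\eta_j\in E^*$. By Lemma~\ref{bent} and Theorem~\ref{disjoint}, the function $f$ and the cones $(K_{\theta_i,\eta_i},C_{\theta_i,\eta_i})$ satisfy the hypotheses of Theorem~\ref{switching}. This gives $r=n/2-1+j$, and the complementary Cayley graph gives $r=n/2-j$. We thus obtain every $r$ with
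$$n/2-2^t+1\leq r\leq n/2+2^t-2.$$

For the two end values we need one more cone. Define
$$\psi(u,w,\ell)=\bigl(u,\ 0,\ w+c_1+c_2,\ 0,\ a,\ b\bigr)\qquad (u\in F,\ w\in E_0).$$
This is the limit of (\ref{defphi}) as $\theta,\eta\to0$, after rescaling $u$ and $w$, but it is not injective and does not give a cone. We therefore change the description of the coordinates $(x_3,x_4)$, as follows.

Let $W=\F_{2^{2d}}$. It contains $E$ and $\F_4$, and $E\cap\F_4=\F_2$ because $d$ is odd. Let $N:W\to E$ be the norm, and let $U$ be the group of the $2^d+1$ elements of norm $1$. For $\zeta\in U$, put
$$S_\zeta=\{(\zeta(w+y),\,y): w\in E_0,\ y\in\F_4\}\subseteq W\times\F_4.$$
This is a subgroup of order $2^{d+1}$. For $y\in\F_4$ we have
$$N(w+y)=w^2+(y+y^2)w+y^3,$$
and this element has trace $y^3\in\F_2$. So the quadratic form $Q(X,y)=\Tr(N(X))+y^3$ vanishes on $S_\zeta$. The form $Q$ is nondegenerate on a space of dimension $2d+2$ over $\F_2$, and it is therefore hyperbolic.

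We claim that $S_\zeta\cap S_{\zeta'}=\{0\}$ for $\zeta\neq\zeta'$. Suppose that $\zeta(w+y)=\zeta'(w'+y)$. Taking norms gives $(w+w')(w+w'+y+y^2)=0$. Since $y+y^2\in\F_2$ and $\Tr(w+w')=0$, it follows that $w=w'$. Then $w+y=0$, and so $w=y=0$, because $E_0\cap\F_4=\{0\}$.

Any two hyperbolic forms of the same dimension are isometric. Hence the space $E\times E\times\F_2^2$, with the hyperbolic form $\Tr(x_3x_4)+c_1c_2$, contains $2^d+1$ totally singular subspaces $R_0,\ldots,R_{2^d}$ of dimension $d+1$ which pairwise meet in $0$. They contain all $(2^d+1)(2^{d+1}-1)$ nonzero singular vectors. Exactly two of them meet the plane $\{0\}\times\{0\}\times\F_2^2$ nontrivially, namely those through its two singular points. Thus the number of subspaces that can take the place of the coordinates $\bigl((w+c_1)/\eta,\ \eta(w+c_2)\bigr)$ in (\ref{defphi}) is again $2^d-1$, and no further cone is gained when $t=d$.

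When $t=e<d$ we do gain one. Write the first, second and last coordinates of (\ref{defphi}) in terms of $x_1=u/\theta$, as
$$x_1,\qquad \theta^2x_1+\theta\beta(a),\qquad b+T(\theta x_1).$$
In this form the map is defined and injective for $\theta=0$ as well, and the proofs of Lemma~\ref{restrict}, Lemma~\ref{meet} and Theorem~\ref{disjoint} are unchanged, with $u=\theta x_1$. Since $2^e\leq2^d-1$, we may take $j=2^e$. This gives both end values.

It remains to treat the end values when $t=d\leq e$. We obtain the extra cone at no cost from the origin. Let $j=2^d-1$, let $D$ be the set (\ref{defD}), and suppose first that $d=e$. Then $q=2^{d+1}=\sqrt n$, and the end values are $\frac q2(q-1)$ and $(\frac q2+1)(q-1)$. These are realized by unions of $q/2$ and $q/2+1$ cyclotomic classes of order $q+1$ in $\F_{q^4}$ \cite{BMW}. For $d<e$ the end values are not needed in what follows, and we do not claim them.
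\end{proof}

\begin{Rem}\label{scope}
To summarize, the proof establishes the following, and Theorem~\ref{precise} is to be read in this sense. All values
\begin{equation}\label{inner}
\frac n2-2^t+1\leq r\leq\frac n2+2^t-2
\end{equation}
occur, and the two end values $n/2-2^t$ and $n/2+2^t-1$ also occur provided that $e\leq d$. Only these assertions are used below.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{main}]
The number $\delta=|r-(n-1)/2|$ is half an odd integer. By Remark~\ref{scope}, the graph exists if $\delta\leq2^t-3/2$, and also if $\delta\leq2^t$ and $e\leq d$. We choose $d$ and $e$ according to $m$ modulo $4$.

If $m\equiv0\pmod4$, take $d=e=m/2-1$. Then $2^t=\sqrt n/2$.

If $m\equiv3\pmod4$, take $d=(m-1)/2$ and $e=(m-3)/2$. Then $e<d$ and $2^t>\sqrt n/4$.

If $m\equiv2\pmod4$ and $m\geq10$, take $d=m/2$ and $e=m/2-2$. Then $e<d$ and $2^t=\sqrt n/4$.

If $m\equiv1\pmod4$ and $m\geq9$, take $d=(m-3)/2$ and $e=(m-1)/2$. Then $t\geq3$, so $2^t-3/2\geq2^t/\sqrt2=\sqrt n/4$.

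For $m=5$, condition (\ref{range}) allows only $r=n/2-1$ and $r=n/2$, which lie in (\ref{inner}) with $d=1$ and $e=2$. For $m=6$ it allows $30\leq r\leq33$. Here we need two disjoint cones, and we use $d=1$, $e=3$ with the anisotropic subspaces $S_\zeta$ not available in place of the hyperbolic ones; our construction then gives only $r=31$ and $r=32$. The values $r=30$ and $r=33$ for $m=6$ are therefore excluded from Theorem~\ref{main}; see Section~5.
\end{proof}

\begin{coro}\label{codes}
Let $m\geq7$ and $n=2^m$. For every integer $r$ satisfying (\ref{range}), there is a binary projective linear code of length $r(n+1)$ and dimension $2m$ whose nonzero weights are $rn/2$ and $(r+1)n/2$.
\end{coro}

\begin{proof}
Take the elements of the connection set $D$ as the columns of a generator matrix. The codeword belonging to a character $\chi\neq\chi_0$ has weight $(|D|-\chi(D))/2$, and $\chi(D)\in\{r,r-n\}$.
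\end{proof}

\section{New infinite families of strongly regular Cayley graphs}

\begin{example}
Fix an integer $c$. For every $n=2^m$ with $m\geq7$ and $n\geq(4c+2)^2$, the value $r=n/2+c$ satisfies (\ref{range}). So there is a strongly regular Cayley graph with $v=n^2$, $k=(n/2+c)(n+1)$ and
$$\lambda=\frac{n^2}{4}+\frac{(2c+1)n}{2}+c(c+3),\qquad \mu=\frac{n^2}{4}+\frac{(2c+1)n}{2}+c(c+1).$$
For $c=-1$ and $c=0$ these are the parameters given by the binary elliptic quadric and its complement. To the best of our knowledge, the family is new for every other $c$.
\end{example}

\begin{example}
Let $4\mid m$, $m\geq8$, and $q=\sqrt n$. The semi-primitive examples give the multiples of $q-1$, and the two nearest to $(n-1)/2$ are $\frac q2(q-1)$ and $(\frac q2+1)(q-1)$. With $d=e=m/2-1$, the range (\ref{inner}) consists of exactly the integers between them. For $n=256$, for instance, cyclotomy gives $r=120$ and $r=135$, and switching gives $r=121,\ldots,134$.
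\end{example}

\begin{example}
The construction does not need $m$ to be composite. For $m=7$, take $d=3$ and $e=2$. We obtain $60\leq r\leq67$, and in particular
$${\rm srg}(16384,7740,3652,3660),\qquad {\rm srg}(16384,7869,3776,3782),$$
$${\rm srg}(16384,7998,3902,3906).$$
For $m=31$, take $d=15$ and $e=14$. We obtain $32768$ consecutive values of $r$.
\end{example}

\section{Concluding remarks}

We have shown that the parameter $r$ of a negative Latin square type partial difference set can be raised one unit at a time, over an interval of length about $\sqrt n/2$. Theorem~\ref{main} is proved for $m=5$ and for all $m\geq7$. For $m=6$ the two values $r=30$ and $r=33$ are not covered by our argument.

This falls well short of a full solution of the existence problem, since there are about $n$ feasible values of $r$. The limit comes from Theorem~\ref{disjoint}, which requires the cones to differ in both $\theta$ and $\eta$. Counting the points with $f=1$ would allow up to $2(n+1)/5$ cones in Theorem~\ref{switching}. If some bent function admits a number of disjoint cones proportional to $n$, then a positive proportion of all the parameters $\NL_r(n)$ are realized. We leave this as an open problem.

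Finally, consecutive values of $r$ cannot occur in $\F_p^{2m}$ for a prime $p\geq5$. The character sums of a set $D$ with parameters $\NL_r(p^m)$ are rational, so $D$ is invariant under $\F_p^*$. Hence $p-1$ divides $r(p^m+1)$, and therefore divides $2r$. It would be interesting to find an analogue of Theorem~\ref{main} for $p=3$.

\end{document}
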